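\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{enumitem}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\title[The phase transition in random outerplanar graphs]{A short proof of the phase transition in sparse random outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\begin{abstract}
Kang and Missethan determined the orders of the largest components, the order of the core, and the excess of a uniform random outerplanar graph with $n$ vertices and $n/2+o(n)$ edges. We give a short proof of their theorem. Above the critical window, one exponential moment bound locates the core and the excess. Given a typical 2-core, the orders of the tree components are then controlled by independent random variables. No asymptotic enumeration of cores, kernels, or complex graphs is needed.
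\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Erd\H{o}s and R\'enyi \cite{ER} discovered that the uniform random graph $G(n,m)$, with vertex set $[n]=\{1,\ldots,n\}$ and $m$ edges, acquires a giant component when $m$ passes $n/2$. Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc} showed that this happens in a window of width $n^{2/3}$. We recall what is known below and inside that window.

Write $H_i$ for the $i$-th largest component of a graph and $|H_i|$ for its order, that is, its number of vertices. A component is \emph{complex} if it contains more than one cycle. An event holds \emph{whp} if its probability tends to one. We write $\xi_n=O_p(f_n)$ if $\xi_n/f_n$ is bounded in probability, and $\xi_n=\Theta_p(f_n)$ if $f_n/\xi_n$ is bounded in probability as well. The statement `whp $\xi_n=\Theta(f_n)$' means that whp $\xi_n/f_n$ lies between two positive constants.

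\begin{thm}[\cite{Bol,Luc,Bri2,JKLP}; see also {\cite[Chapter 5]{JLR}}]\label{thm:ER}
Fix $i\geq 1$ and consider $G(n,m)$ with $m=n/2+s$ and $s=o(n)$.
\begin{enumerate}
\item If $s^3/n^2\to-\infty$, then whp $H_i$ is a tree of order $(1/2+o(1))\frac{n^2}{s^2}\log\frac{|s|^3}{n^2}$.
\item If $s^3/n^2$ has a finite limit, then $|H_i|=\Theta_p(n^{2/3})$.
\end{enumerate}
In both cases the probability that no component is complex is bounded away from zero.
\end{thm}

The same window was found for random forests by {\L}uczak and Pittel \cite{LP}, for planar graphs by Kang and {\L}uczak \cite{KL}, and for graphs on orientable surfaces by Kang, Mo{\ss}hammer, and Spr\"ussel \cite{KMS}. The last two papers build graphs by subdividing multigraphs of minimum degree at least three. This does not carry over directly to \emph{outerplanar} graphs, those with a plane drawing in which all vertices lie on the outer face, because subdivision can destroy outerplanarity.

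Kang and Missethan \cite{KM} overcame this obstacle. They estimate how the numbers of outerplanar cores and complex graphs change when a vertex is added. They then compare these numbers with their planar and cactus counterparts, using singularity analysis for cubic cactus multigraphs. Finally they locate the dominant terms of several nested sums, with the help of estimates for supercritical graphs without complex components. The purpose of this paper is to prove their theorem without these steps.

\subsection{Main results}
The \emph{2-core} of a graph $G$ is its maximal subgraph of minimum degree at least two. Following \cite{KM}, the part of the 2-core lying in complex components is called the \emph{core}, and its order is denoted by $n_C(G)$. The \emph{excess} $ex(G)$ is the number of edges of the core minus $n_C(G)$. Let $A(n,m)$ be uniformly distributed on the set $\mathcal A(n,m)$ of outerplanar graphs on $[n]$ with $m$ edges.

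\begin{thm}[Kang and Missethan \cite{KM}]\label{thm:main}
Fix $i\geq 1$ and consider $G=A(n,m)$ with $m=n/2+s$ and $s=o(n)$.
\begin{enumerate}
\item\label{main1} If $s^3/n^2\to-\infty$, then whp $H_i$ is a tree of order $(1/2+o(1))\frac{n^2}{s^2}\log\frac{|s|^3}{n^2}$.
\item\label{main2} If $s^3/n^2$ has a finite limit, then $|H_i|=\Theta_p(n^{2/3})$.
\item\label{main3} If $s^3/n^2\to\infty$, then $|H_1|=2s+O_p(n^{2/3})$, and $|H_i|=\Theta_p(n^{2/3})$ when $i\geq2$. Moreover, whp $n_C(G)=\Theta(sn^{-1/3})$ and $ex(G)=\Theta(sn^{-2/3})$.
\end{enumerate}
\end{thm}

The substance of the theorem is \ref{main3}. Our proof of it uses no earlier result on random graphs or forests, only the classical generating functions for labelled trees.

Several ideas are borrowed. The description of a random forest by conditioned independent variables was used by Britikov \cite{Bri1} and in \cite{LP}; see also \cite{CC}. Counting graphs by their 2-core and their tree components is standard \cite{JKLP}, as is the combination of exponential tilting and Fourier inversion in Lemma \ref{lem:walk}. From \cite{KM} we take the deduction of \ref{main1} and \ref{main2}, the double counting in Lemma \ref{lem:merge}, and the observation that cactus graphs give a lower bound which loses only a factor exponential in the excess. The simplification comes from Lemmas \ref{lem:moment} and \ref{lem:trees}, which replace the analysis of nested sums.

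\section{Proof strategy of Theorem \ref{thm:main}}\label{sec:strategy}

A graph without complex components is outerplanar. In cases \ref{main1} and \ref{main2}, Theorem \ref{thm:ER} therefore shows that $A(n,m)$ is $G(n,m)$ conditioned on an event of probability bounded away from zero. Such conditioning increases probabilities by at most a constant factor, so both statements follow from Theorem \ref{thm:ER}.

From now on $G=A(n,m)$, $s=o(n)$, and
\[
\lambda:=sn^{-2/3}\to\infty .
\]
We always take $n$ sufficiently large. Implicit constants may depend on parameters that are declared fixed, but on nothing else.

\begin{definition}
Let $\mathcal J$ be the set of outerplanar graphs of minimum degree at least two with vertex set $[k]$ for some $k\geq0$, including the empty graph. Each $J\in\mathcal J$ is the disjoint union of its core and a 2-regular graph. We denote by
\begin{itemize}
\item $n_C$ and $n_R$ the orders of these two parts, so that $k=n_C+n_R$;
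\item $\ell$ the excess of $J$, so that $J$ has $k+\ell$ edges;
\item $t:=n-m+\ell$.
\end{itemize}
We regard the 2-core of $G$ as an element of $\mathcal J$ by relabelling its vertices in increasing order, and we use the same letters for its parameters.
\end{definition}

Note that $G$ has exactly $t$ tree components, and that $n-2t=2s-2\ell$.

Let $T(z)=\sum_{j\geq1}j^{j-1}z^j/j!$ and $U(z)=\sum_{j\geq1}j^{j-2}z^j/j!$ be the exponential generating functions of rooted and unrooted trees. It is classical (see \cite{FS,JKLP}) that
\[
T(ue^{-u})=u\quad(0\leq u\leq1),\qquad U=T-\frac{T^2}{2},\qquad [z^q]T^k=\frac{kq^{q-k-1}}{(q-k)!}\quad(q\geq k\geq1).
\]
In particular $T(1/e)=1$ and $U(1/e)=1/2$, which allows the following definition.

\begin{definition}
Let $X$ and $Y$ have probability generating functions $2U(z/e)$ and $T(z/e)$, respectively. Let $S_t=X_1+\dots+X_t$ and $B_k=Y_1+\dots+Y_k$, where the $X_j$ are copies of $X$, the $Y_j$ are copies of $Y$, and all are independent. Put
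\[
b_k(q):=\Prob[B_k=q],\qquad p(k,t):=\Prob[B_k+S_t=n]=\E\, b_k(n-S_t).
\]
\end{definition}

We have $\E X=2T(1/e)=2$, and Stirling's formula gives $\Prob[X=j]=\Theta(j^{-5/2})$. These variables describe $G$ as follows.

\begin{lem}\label{lem:rep}
For $J\in\mathcal J$ define
\[
w(J):=\frac1{k!}\cdot\frac{(n-m)!}{2^\ell\, t!}\cdot p(k,t),\qquad\text{and let}\qquad Z:=\sum_{J\in\mathcal J}w(J).
\]
The 2-core of $G$ equals $J$ with probability $w(J)/Z$. Conditioned on this event, list the orders of the tree components of $G$ in uniformly random order. The law of this list has density $b_k(n-S_t)/p(k,t)$ with respect to the law of $(X_1,\ldots,X_t)$.
\end{lem}

Only graphs $J$ with $t\leq n$ have positive weight. For these, as $n-m\geq n/4$,
\begin{equation}\label{eq:factor}
(2n)^{-\ell}\leq\frac{(n-m)!}{2^\ell\,t!}\leq(2/n)^{\ell}.
\end{equation}

The proof has three steps. First we bound $Z$ from below and $w(J)$ from above, allowing errors of the form $e^{O(\lambda)}$. This is enough to determine the orders of magnitude of $n_C$ and $\ell$. Next we show that for typical $J$ the density in Lemma \ref{lem:rep} has bounded second moment. Hence the tree components behave like independent copies of $X$, and they leave about $n-2t\approx 2s$ vertices uncovered. Finally we show that almost all of these vertices lie in one component.

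\section{Cores and tree components: proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with four elementary estimates, which are proved in Section \ref{sec:aux}. The first two concern $S_t$ and $B_k$. Write
\[
D:=(2t-S_t)n^{-2/3},\qquad D_+:=\max\{D,0\},
\]
so that
\begin{equation}\label{eq:D}
n-S_t=2s-2\ell+Dn^{2/3}.
\end{equation}

\begin{lem}\label{lem:walk}
The following hold uniformly for $n-m\leq t\leq n$ and $k\geq0$.
\begin{enumerate}
\item\label{walk1} $\E|D|=O(1)$, and $\E e^{AD_+}=O(1)$ for every fixed $A>0$.
\item\label{walk2} $p(k,t)=O(n^{-2/3})\exp(2a^2\lambda-akn^{-1/3})$ for every fixed $a>0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:borel}
Let $k\geq1$ and $q$ be integers.
\begin{enumerate}
\item\label{borel1} If $q\geq2k$, then $b_k(q)\geq\frac13kq^{-3/2}e^{-k^2/q}$ and $b_k(q+1)\leq e^{k^2/q^2}b_k(q)$.
\item\label{borel2} If $3q\leq(k-1)^2$, then $b_k(q+1)\geq b_k(q)$.
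\end{enumerate}
\end{lem}

The other two concern 2-cores. Let $C_\ell(u)$ be the exponential generating function of outerplanar cores of excess $\ell$, with $C_0=1$. That of 2-regular graphs is
\begin{equation}\label{eq:Gamma}
\Gamma(u)=\sum_{j\geq0}\gamma_ju^j=\exp\Big(\sum_{j\geq3}\frac{u^j}{2j}\Big)=\frac{e^{-u/2-u^2/4}}{\sqrt{1-u}}.
\end{equation}

\begin{lem}\label{lem:upper}
For $\ell\geq0$ and $0<u<1$ we have $C_\ell(u)\leq2^{16\ell}(1-u)^{-3\ell}$.
\end{lem}

\begin{lem}\label{lem:lower}
There is a constant $c\in(0,1)$ such that $Z\geq n^{-1/2}e^{c\lambda}$.
\end{lem}

All the tail bounds that we need for the 2-core come from one inequality.

\begin{lem}\label{lem:moment}
Let $x:=n_Cn^{-1/3}$ and $y:=n_Rn^{-1/3}$. For fixed $a,b>0$, the 2-core of $G$ satisfies
\[
\E\left[e^{(a-b)x+ay/2}\,(b/2^7)^{3\ell}\right]=O\big(e^{(2a^2-c)\lambda}\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:factor} and Lemmas \ref{lem:walk}\ref{walk2} and \ref{lem:lower},
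\[
\frac{w(J)}{Z}=O\big(n^{-1/6}e^{(2a^2-c)\lambda}\big)\,\frac{(2/n)^\ell}{k!}\,e^{-a(x+y)}.
\]
Put $u:=\exp(-bn^{-1/3})$ and $v:=\exp(-an^{-1/3}/2)$. The sum of $u^{n_C}v^{n_R}/k!$ over all $J\in\mathcal J$ of excess $\ell$ is $C_\ell(u)\Gamma(v)$. Hence the expectation is at most
\[
O\big(n^{-1/6}e^{(2a^2-c)\lambda}\big)\,\Gamma(v)\sum_{\ell\geq0}\Big(\frac{b^3}{2^{20}n}\Big)^{\ell}C_\ell(u).
\]
By \eqref{eq:Gamma} we have $\Gamma(v)=O(n^{1/6})$. Since $1-u\geq bn^{-1/3}/2$, Lemma \ref{lem:upper} shows that the $\ell$-th term of the sum is at most $2^{-\ell}$.
\end{proof}

\begin{lem}\label{lem:core}
There are constants $\delta,C>0$ such that $\E[k+\ell]\leq Csn^{-1/3}$ and whp
\begin{equation}\label{eq:typical}
\delta sn^{-1/3}\leq n_C\leq k\leq Csn^{-1/3}\qquad\text{and}\qquad\delta\lambda\leq\ell\leq C\lambda .
\end{equation}
\end{lem}

\begin{proof}
Note that $\lambda n^{1/3}=sn^{-1/3}$. Lemma \ref{lem:moment} with $b=2^8$ and $a=b+1$ gives $\E e^{x+y+\ell}\leq e^{O(\lambda)}$. The upper bounds in \eqref{eq:typical} follow by Markov's inequality, and the bound on the expectation by Jensen's inequality.

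Now take $a=\sqrt c/2$. The choices $b=2^7$ and $b=a$ give, respectively,
\[
\E e^{-2^7x}=O(e^{-c\lambda/2})\qquad\text{and}\qquad\E\,(a/2^7)^{3\ell}=O(e^{-c\lambda/2}).
\]
By Markov's inequality, each of the events $x\leq\delta\lambda$ and $\ell\leq\delta\lambda$ has probability $O(e^{-c\lambda/4})$ if $\delta$ is small enough.
\end{proof}

This proves the claims about $n_C(G)$ and $ex(G)$. We turn to the components. Call a component \emph{cyclic} if it is not a tree, and let $Q$ be the number of vertices of $G$ in cyclic components.

\begin{lem}\label{lem:trees}
We have $Q=2s+O_p(n^{2/3})$. For every fixed $i\geq1$, the $i$-th largest tree component of $G$ has order $\Theta_p(n^{2/3})$.
\end{lem}

\begin{proof}
Condition on a 2-core satisfying \eqref{eq:typical}; all bounds below are uniform over such 2-cores. We have $\ell=o(n^{2/3})$, $k=o(s)$, and $k^2=\Theta(\lambda s)$. In particular $(k-1)^2\geq9s$, and $k^2/s^2\leq An^{-2/3}$ for a constant $A$. By Lemma \ref{lem:borel}, the function $b_k$ is non-decreasing up to $3s$. From $s$ onwards, it grows by a factor of at most $\exp(An^{-2/3})$ in each step.

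Use Lemma \ref{lem:walk}\ref{walk1} to choose a constant $R$ with $\Prob[|D|\leq R]\geq1/2$. Put $q_0:=\lceil2s-2\ell-Rn^{2/3}\rceil$, which lies in $[s,3s]$. If $|D|\leq R$, then $q_0\leq n-S_t\leq3s$ by \eqref{eq:D}. Therefore $p(k,t)\geq b_k(q_0)/2$. On the other hand, we always have $n-S_t\leq q_0+(R+D_+)n^{2/3}$. It follows that
\[
\frac{b_k(n-S_t)}{p(k,t)}\leq2e^{A(R+D_+)}.
\]
By Lemma \ref{lem:walk}\ref{walk1}, this density has bounded second moment. Lemma \ref{lem:rep} and the Cauchy--Schwarz inequality now show that an event of probability $\eta$ for $(X_1,\ldots,X_t)$ has probability $O(\sqrt\eta)$ for the orders of the tree components.

It thus suffices to prove both claims for $(X_1,\ldots,X_t)$. There $Q$ corresponds to $n-S_t$, which is $2s+O_p(n^{2/3})$ by \eqref{eq:D}. For fixed $h>0$, the number of $j\leq t$ with $X_j\geq hn^{2/3}$ is binomial. For large $n$ its mean lies between two absolute constant multiples of $h^{-3/2}$. Markov's inequality for large $h$ and Chebyshev's inequality for small $h$ show that the $i$-th largest $X_j$ is $\Theta_p(n^{2/3})$.
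\end{proof}

Let $r$ be $Q$ minus the order of a largest cyclic component, with $r=0$ if $Q=0$.

\begin{lem}\label{lem:merge}
We have $r=O_p(n^{2/3})$.
\end{lem}

\begin{proof}
The tree components of $G$ have $M:=m-Q-\ell$ edges in total. Delete one of these edges, and add an edge between two different cyclic components. Each of the $Q$ vertices in cyclic components has at least $r$ possible partners, so there are at least $QrM/2$ ways to do this. The result lies in $\mathcal A(n,m)$. The new edge lies on a path between two cycles, and so belongs to the new 2-core.

The operation is undone by deleting an edge of the 2-core and adding an edge. For a given graph there are at most $(k+\ell)n^2/2$ ways to do so. Summing both counts over $\mathcal A(n,m)$ and using Lemma \ref{lem:core}, we obtain
\[
\E[QrM]\leq n^2\,\E[k+\ell]=O(sn^{5/3}).
\]
By Lemmas \ref{lem:core} and \ref{lem:trees}, whp $Q\geq s$ and $M\geq n/3$. Markov's inequality gives $\Prob[r\geq hn^{2/3}]\leq O(1/h)+o(1)$ for every $h>0$.
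\end{proof}

By Lemmas \ref{lem:trees} and \ref{lem:merge}, the largest cyclic component has order $Q-r=2s+O_p(n^{2/3})$, and the largest of the remaining components has order $O_p(n^{2/3})$. Since $\lambda\to\infty$, the former is whp $H_1$. Moreover, $H_i$ is at least as large as the $i$-th largest tree component, so $|H_i|=\Theta_p(n^{2/3})$ for $i\geq2$. Together with Lemma \ref{lem:core}, this proves Theorem \ref{thm:main}. \qed

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
A graph on $[n]$ with 2-core $J$ is obtained by covering $[n]$ with $k$ rooted trees and some unrooted trees, all disjoint, and placing $J$ on the roots in increasing order. Every such graph is outerplanar, and it has $m$ edges exactly when there are $t$ unrooted trees. Count these graphs together with an ordering of the unrooted trees in which they have orders $x_1,\ldots,x_t$. With $q:=n-\sum_j x_j$, the result is
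\[
\frac{n!}{k!}\,\big([z^q]T^k\big)\prod_{j=1}^t[z^{x_j}]U=\frac{n!\,e^n}{k!\,2^t}\;b_k(q)\prod_{j=1}^t\Prob[X=x_j].
\]
This gives the density. Summing over $x_1,\ldots,x_t$ and dividing by $t!$ gives $w(J)$ times the factor $n!\,e^n/(2^{n-m}(n-m)!)$, which does not depend on $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Fix $a>0$ and put $\varepsilon:=an^{-1/3}$ and $\zeta:=(1-\varepsilon)e^\varepsilon$. Then $e^{-\varepsilon^2}\leq\zeta\leq e^{-\varepsilon^2/2}$ and $T(\zeta/e)=1-\varepsilon$. Hence $\E\zeta^Y=1-\varepsilon$ and $\E\zeta^X=1-\varepsilon^2$, and so
\begin{equation}\label{eq:laplace}
\E\zeta^{S_t-2t}=\Big(\frac{1+\varepsilon}{1-\varepsilon}\,e^{-2\varepsilon}\Big)^t=\big(1+O(\varepsilon^3)\big)^t=O(1).
\end{equation}
As $e^{a^2D_+/2}\leq1+\zeta^{S_t-2t}$ and $a$ is arbitrary, we get $\E e^{AD_+}=O(1)$. Since $\E D=0$, we also have $\E|D|=2\E D_+=O(1)$. This proves \ref{walk1}.

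For \ref{walk2}, define $X'$ by $\Prob[X'=j]=\zeta^j\,\Prob[X=j]/\E\zeta^X$. Let $\varphi$ be its characteristic function, and let $S'_t$ be a sum of $t$ independent copies of $X'$. For $j\leq5n^{2/3}$ we have $\zeta^j\geq e^{-5a^2}$, and hence $\Prob[X'=j]=\Omega(j^{-5/2})$. Thus, for $n^{-2/3}\leq|\theta|\leq\pi$,
\begin{align*}
1-|\varphi(\theta)|^2&=\sum_{j,j'}\Prob[X'=j]\,\Prob[X'=j']\big(1-\cos((j-j')\theta)\big)\\
&\geq\Prob[X'=1]\sum_{1\leq j\leq\pi/|\theta|}\Prob[X'=j+1]\,\frac{2j^2\theta^2}{\pi^2}=\Omega\big(|\theta|^{3/2}\big).
\end{align*}
As $t\geq n/4$, Fourier inversion gives, uniformly in $N$,
\[
\Prob[S'_t=N]\leq\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi(\theta)|^t\,d\theta\leq n^{-2/3}+\int_{\mathbb R}e^{-\Omega(n|\theta|^{3/2})}\,d\theta=O(n^{-2/3}).
\]
By \eqref{eq:laplace} and $2t\geq n-2s$, it follows that
\[
\Prob[S_t=n-q]=\zeta^{2t-n+q}\;\E\big[\zeta^{S_t-2t}\big]\;\Prob[S'_t=n-q]=O(n^{-2/3})\,\zeta^{q-2s}.
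\]
Multiplying by $b_k(q)$ and summing over $q$ gives $p(k,t)=O(n^{-2/3})\zeta^{-2s}(1-\varepsilon)^k$. Finally, $\zeta^{-2s}\leq e^{2a^2\lambda}$ and $(1-\varepsilon)^k\leq e^{-\varepsilon k}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:borel}]
For $q<k$ we have $b_k(q)=0$ and there is nothing to prove. For $q\geq k$,
\[
b_k(q)=e^{-q}[z^q]T^k=\frac kq\cdot\frac{q^qe^{-q}}{q!}\prod_{j<k}\Big(1-\frac jq\Big).
\]
The lower bound in \ref{borel1} follows from $q!\leq3\sqrt q\,(q/e)^q$ and from $1-z\geq e^{-2z}$ for $0\leq z\leq1/2$. Next,
\[
\log\frac{b_k(q+1)}{b_k(q)}=-1+(q-k)\log\Big(1+\frac1q\Big)-\log\Big(1-\frac{k-1}q\Big).
\]
Using $\log(1+z)\leq z$ and $-\log(1-z)\leq z+z^2$ for $0\leq z\leq1/2$, we see that this is at most $k^2/q^2$ when $q\geq2k$. Using $\log(1+z)\geq z-z^2/2$ and $-\log(1-z)\geq z+z^2/2$, we see that it is always at least $((k-1)^2-3q)/(2q^2)$.
\end{proof}

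\begin{proof}[Proof of Lemma \ref{lem:upper}]
Let $\ell\geq1$. Suppressing all vertices of degree two in a core of excess $\ell$ yields its \emph{kernel}. This is an outerplanar multigraph with minimum degree at least three and with $\ell$ more edges than vertices. It therefore has at most $2\ell$ vertices and $3\ell$ edges.

Being outerplanar, the kernel can be drawn with its vertices on a line and its edges as non-crossing arcs above the line. Read the drawing from left to right. Write an opening bracket where an arc starts, a closing bracket where an arc ends, and a separator after each vertex. The resulting word has length at most $8\ell$ and determines the kernel up to isomorphism. So there are at most $4^{8\ell}$ unlabelled kernels.

The isomorphism class of a core is determined by its kernel and by the number of vertices subdividing each kernel edge. A class of order $j$ has at most $j!$ labellings, so it contributes at most $u^j$ to $C_\ell(u)$. Hence each kernel contributes at most $(1-u)^{-3\ell}$.
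\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Put $L:=\lceil2n^{1/3}\rceil$ and $\ell:=\lfloor\lambda/1000\rfloor$. A \emph{chain} consists of $\ell+1$ disjoint cycles in a row, with consecutive cycles joined by $\ell$ disjoint paths. It is an outerplanar core of excess $\ell$. Its vertices of degree three cut it into $3\ell$ segments: the $\ell$ paths, the two end cycles, and two arcs of each other cycle.

Give each segment between $L$ and $2L-1$ edges, and label the vertices in all possible ways. A labelled chain determines these choices once we specify its first end and an orientation of each cycle. So it arises at most $2^{\ell+2}$ times, and the sum of $1/n_C!$ over all these labelled chains is at least $2^{-\ell-2}L^{3\ell}$.

To each chain we add an arbitrary 2-regular graph of order at most $L$. For $u:=1-1/L$, equation \eqref{eq:Gamma} gives
\[
\sum_{j>L}\gamma_ju^j\leq\frac{u\Gamma'(u)}L=\frac{u^3\,\Gamma(u)}{2L(1-u)}\leq\frac{\Gamma(u)}2,
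\]
and therefore $\sum_{j\leq L}\gamma_j\geq\Gamma(u)/2=\Omega(n^{1/6})$.

Every $J\in\mathcal J$ obtained in this way has $n^{1/3}\leq k\leq7\ell L\leq15\ell n^{1/3}$. Hence $2k\leq s$ and $k^2/s\leq225\ell^2/\lambda\leq\ell/4$. By \eqref{eq:D} and Lemma \ref{lem:walk}\ref{walk1}, we have $s\leq n-S_t\leq3s$ with probability at least $1/2$. So Lemma \ref{lem:borel}\ref{borel1} yields
\[
p(k,t)=\Omega\big(n^{1/3}s^{-3/2}e^{-\ell/4}\big)=\Omega\big(n^{-2/3}\lambda^{-3/2}e^{-\ell/4}\big).
\]
Summing $w(J)$ over these graphs, and using \eqref{eq:factor} and $L^3\geq8n$, we conclude that
\[
Z=\Omega\Big(\Big(\frac{L^3}{4n}\Big)^{\ell}n^{1/6}\cdot n^{-2/3}\lambda^{-3/2}e^{-\ell/4}\Big)=\Omega\Big(n^{-1/2}\lambda^{-3/2}\big(2e^{-1/4}\big)^{\ell}\Big).
\]
Since $2e^{-1/4}>1$ and $\lambda\to\infty$, the lemma follows.
\end{proof}

\section{Concluding remarks}

We used only four properties of the class of outerplanar graphs:
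\begin{itemize}
\item a graph belongs to the class if and only if its 2-core does;
\item the class contains every cactus graph, that is, every graph whose cycles are pairwise edge-disjoint;
\item the class is closed under adding an edge between two components;
\item it has at most $e^{O(\ell)}$ unlabelled kernels of excess $\ell$.
\end{itemize}
Theorem \ref{thm:main} therefore holds for every isomorphism-closed class with these properties, and only the numerical constants in the proof change. The last property holds for every class of planar graphs, because the number of planar maps is at most exponential in the number of edges \cite{Tut}. So the same proof covers cactus, series-parallel, and planar graphs, for which the result is known from \cite{KM,KL,KMS}.

Kang and Missethan \cite{KM} also deduce from Theorem \ref{thm:main} that $A(n,m)$ is whp a cactus graph when $n^{2/3}\ll s\ll n$, and they count cubic cactus multigraphs asymptotically. These further results are neither used nor reproved here.

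\end{document}
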